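# A SHORT PROOF OF IVIĆ'S FORMULA FOR EXPONENTIAL SUMS WITH HECKE SERIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivić transformed the sum
$$\sum_{K<\kappa_j\le K'}\alpha_jH_j^3(\tfrac12)\cos\Big(\kappa_j\log\frac{4eT}{\kappa_j}\Big)\qquad(T^\delta\le K<K'\le 2K\le T^{1/2-\delta})$$
into an exponential sum with coefficients $d(m)d(m+f)$, with error $O(K^{3/2+\varepsilon})$. We give a short proof, with the same range and error term, by starting from the divisor sum. The main term comes from Euler's integrals, and all coefficients are explicit. The statement restores a factor $T$, a cut-off and a dependence on $K'$, which arise in the original proof but are missing from the printed formula.

## 1. Introduction

This note concerns the sum
$$S(K)=S(K;K',T):=\sum_{K<\kappa_j\le K'}\alpha_jH_j^3(\tfrac12)\cos\Big(\kappa_j\log\frac{4eT}{\kappa_j}\Big),\tag{1.1}$$
where $\delta>0$ is fixed, $T$ is large, and
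$$T^\delta\le K<K'\le 2K\le T^{1/2-\delta}.\tag{1.2}$$
Throughout, $\varepsilon>0$ is arbitrarily small and $A>0$ is arbitrarily large. Implied constants may depend on $\delta,\varepsilon,A$, on the order of a derivative, and on two cut-off functions fixed in Section 2.

Our notation is that of Motohashi [11]. Let $\psi_j$ run over an orthonormal basis of Hecke–Maass cusp forms for $PSL(2,\mathbb Z)$, each even or odd. The form $\psi_j$ has Laplace eigenvalue $\kappa_j^2+\frac14$, Hecke eigenvalues $t_j(n)$ and first Fourier coefficient $\rho_j(1)$. Put $\alpha_j=|\rho_j(1)|^2/\cosh\pi\kappa_j$. The series $H_j(s)=\sum t_j(n)n^{-s}$ continues to an entire function. If $\psi_j$ is odd, then $H_j(\frac12)=0$. If it is even, then
$$\pi^{-s}\,\Gamma\Big(\frac{s+i\kappa_j}2\Big)\Gamma\Big(\frac{s-i\kappa_j}2\Big)H_j(s)\tag{1.3}$$
is invariant under $s\mapsto1-s$.

We shall use the inequality $H_j(\frac12)\ge0$ of Katok and Sarnak [8], and Iwaniec's bound [6]
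$$\sum_{n\le N}t_j^2(n)\ll\kappa_j^\varepsilon N.\tag{1.4}$$
We also need two mean values, due to Motohashi [9] and Ivić [4] respectively:
$$\sum_{\kappa_j\le R}\alpha_jH_j^2(\tfrac12)=(a\log R+b)R^2+O(R\log^6R),\qquad
\sum_{|\kappa_j-R|\le\sqrt R}\alpha_jH_j^3(\tfrac12)\ll R^{3/2+\varepsilon}.\tag{1.5}$$
Here $a,b$ are constants.

By (1.5) we have $S(K)\ll K^{2+\varepsilon}$. Ivić conjectured that
$$S(K)\ll K^{3/2+\varepsilon}.\tag{1.6}$$
As explained in [5], this would give the expected error term for the fourth moment of $|\zeta(\frac12+it)|$, and hence $\zeta(\frac12+it)\ll t^{1/8+\varepsilon}$. The main theorem of [5] converts $S(K)$, with an error of the size (1.6), into a sum free of spectral quantities. The cubic moment without the oscillating factor has since been evaluated very precisely by Qi [12], but we know of no second proof of this transformation.

## 2. Statement of results

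Let $d(n)$ be the divisor function. Fix a smooth, non-increasing function $V$ on $(0,\infty)$ such that
$$V(y)+V(1/y)=1,\qquad V(y)=0\quad(y\ge2).$$
In particular $V(y)=1$ for $y\le\frac12$. Put
$$L=\Big\lceil\frac1{4\delta}\Big\rceil,\qquad c_\ell=\frac{4\sqrt2}{\pi}\cdot\frac{(-i)^{\ell+1}}{\ell!},\qquad\varphi_\ell=\Big(\frac{Tf^2}{m(2m+f)}\Big)^\ell.$$

**THEOREM 1.** *Assume* (1.2). *There are numbers $0<C_1<C_2$, with $C_1=K/K'+O(K^{-1/2})$ and $C_2=1+O(K^{-1/2})$, such that*
$$\begin{aligned}S(K)=\operatorname{Re}\Bigg[T\sum_{f\le3K}f^{1/2}&\sum_{C_1TK^{-1}f\le m\le C_2TK^{-1}f}m^{-3/2}d(m)d(m+f)\,e^{iTf/m}\\&\times V\Big(\frac{\pi(2m+f)}T\Big)\Big\{c_0+\sum_{\ell=1}^Lc_\ell\varphi_\ell\Big\}\Bigg]+O(K^{3/2+\varepsilon}).\end{aligned}\tag{2.1}$$
*In the range of summation $\varphi_\ell\ll T^{-2\delta\ell}=o(1)$. The formula remains true if $V$ is replaced by the characteristic function of $(0,C_3]$, for a suitable $C_3\in[\frac12,2]$. The numbers $C_1,C_2,C_3$ can be determined effectively from $K,K',T$.*

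This is Theorem 1 of [5], with three omissions in its display repaired.

(i) *The factor $T$.* It is present in [5, (5.24)], the outcome of the proof given there. Without it the double sum is trivially $O(T^{\varepsilon-1/2}K^{3/2})$, and the statement would be the conjecture (1.6).

(ii) *The dependence on $K'$.* The limits for $m$ express that the saddle point [5, (5.22)] lies between $K$ and $K'$. If the right side of (2.1) did not depend on $K'$, then comparison with a $K'$ for which (1.1) is empty would again give (1.6).

(iii) *The cut-off $V$.* The starting formula [5, (4.3)] carries the weights of an approximate functional equation for $H_j(\frac12)$. They are no longer written from [5, (5.16)] onwards, although they are not asymptotically constant when $f$ has the order of $K$. Our $V$ takes their place. It does not oscillate, and it equals $1$ for $f\le K/13$. Suppose that (2.1) held with no cut-off and with limits $C_1=K/K'$, $C_2=1$. Splitting $(K,2K]$ at $3K/2$ would then give the conjectural bound $K^{3/2+\varepsilon}$ for a whole block $3K<f\le9K/2$ of such a divisor sum. We do not claim the formula without a cut-off, and the argument of [5] does not yield it.

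We deduce Theorem 1 from a smooth version, in which no real part is taken and nothing remains to be chosen. Fix a smooth $\eta\ge0$, supported in $[0,1]$, with integral $1$, and set
$$w(u)=\int_{(u-K')/\sqrt K}^{(u-K)/\sqrt K}\eta(t)\,dt.\tag{2.2}$$

**THEOREM 2.** *Let $T^\delta\le K\le T^{1/2}$ and $K<K'\le2K$. Then*
$$\sum_{K<\kappa_j\le K'}\alpha_jH_j^3(\tfrac12)\Big(\frac{4eT}{\kappa_j}\Big)^{i\kappa_j}=c_0D+O(K^{3/2+\varepsilon}),$$
*where, with $u=2Tf/(2m+f)$,*
$$D=T\sum_{f\le3K}f^{1/2}\sum_{m\ge1}m^{-3/2}d(m)d(m+f)\,w(u)\,V\Big(\frac{2\pi f}u\Big)e^{iu}.\tag{2.3}$$

The proof in [5] writes $S(K)$ as an average of short Gaussian sums and applies Motohashi's formula for the twisted second moment. It then analyses the seven resulting terms, using asymptotics of the hypergeometric function and the saddle point method. Approximations are thus made inside a divisor sum whose trivial bound is $T^{1/2+\varepsilon}K^{3/2}$. Since $T$ may be any large power of $K$, complete asymptotic expansions are required.

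We go the other way, applying Motohashi's spectral formula for the additive divisor sum [10] to the finite sum $D$. All approximations in the main term then take place on the spectral side, where a relative accuracy of $K^{-1/2}$ suffices. So only leading terms are needed. Like [5], we quote one general identity of Motohashi and the cubic bound in (1.5). No result of [5] is used.

The direction of the argument is suggested by Ivić himself. He observes heuristically in [5, Section 2] that spectral expansion of the divisor sum leads back to a sum like $S(K)$, and he regards this as an obstacle to estimating it. Our contribution is to turn that observation into a proof. Producing the third factor $H_j(\frac12)$ by summation over the shift $f$ is familiar from the fourth moment of $\zeta(s)$; see Jutila [7]. General inversion formulas for spectral decompositions of shifted convolution sums are given by Blomer, Jana and Nelson [2], but we do not need them.

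Section 3 contains two elementary lemmas, and Section 4 states Motohashi's formula. Theorem 2 is proved in Section 5, and Theorem 1 is deduced from it in Section 6.

## 3. Technical preparation

The first lemma is a standard form of the approximate functional equation (compare Harcos [3]). Define
$$P_j(u)=\sum_{f\ge1}t_j(f)f^{-1/2}V(2\pi f/u).\tag{3.1}$$

**Lemma 1.** *If $\psi_j$ is even, then $2P_j(\kappa_j)=H_j(\frac12)+O(\kappa_j^{\varepsilon-1})$.*

*Proof.* Write $\kappa=\kappa_j$ and $Z(s)=(\kappa/2\pi)^sH_j(\frac12+s)$. By (1.3),
$$Z(-s)=X(s)Z(s),\qquad X(s)=\Big(\frac\kappa2\Big)^{-2s}\prod_{v=\pm i\kappa/2}\frac{\Gamma(v+\frac14+\frac s2)}{\Gamma(v+\frac14-\frac s2)}.$$
Let $\operatorname{Re}s=1$. For $|s|\le\sqrt\kappa$, Stirling's formula gives the logarithm of each quotient as $s\log v-s/(4v)+O(|s|^3\kappa^{-2})$, and the two terms $s/(4v)$ cancel. For the remaining $s$ it gives $X(s)\ll1+|s|^2\kappa^{-2}$. Hence $X(s)=1+O(|s|^4\kappa^{-2})$ on the whole line. Also $Z(s)\ll\kappa^{1+\varepsilon}$ there, by (1.4).

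The Mellin transform $\widetilde V(s)=-s^{-1}\int_0^\infty V'(y)y^s\,dy$ is odd and decays rapidly in vertical strips. Its only pole is at $0$, with residue $1$. Moving the contour to $\operatorname{Re}s=-1$ and replacing $s$ by $-s$, we get
$$P_j(\kappa)=\frac1{2\pi i}\int_{(1)}Z(s)\widetilde V(s)\,ds=H_j(\tfrac12)-\frac1{2\pi i}\int_{(1)}X(s)Z(s)\widetilde V(s)\,ds.$$
The right side is $H_j(\frac12)-P_j(\kappa)+O(\kappa^{\varepsilon-1})$. ∎

Let $\chi$ be the characteristic function of $(K,K']$, and put
$$I=[\tfrac12K,4K],\qquad E=[K,K+\sqrt K]\cup[K',K'+\sqrt K],$$
$$\omega(v)=\big(1+|v|/\sqrt K\big)^{-1},\qquad\Delta(r)=\omega(r-K)+\omega(r-K').$$
The function $w$ is supported in $[K,3K]$, equals $\chi$ outside $E$, and satisfies $w^{(n)}\ll K^{-n/2}$. For $r\in I$ we have
$$\Delta(r)\gg K^{-1/2}+\mathbf 1_E(r),\qquad\int_E\omega(r-a)\,da\ll\sqrt K\,\Delta(r).\tag{3.2}$$
We say that a smooth function $P$ on $I$ has *size $B$* if $P^{(n)}\ll BK^{-n}$ for every $n\ge0$.

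**Lemma 2.** *Let $r\in I$, and put*
$$J(g)=\int_0^\infty g(u)u^{-1/2-ir}e^{iu}\,du,\qquad\gamma(r)=\sqrt{2\pi}\,e^{\pi i/4}(e/r)^{ir}.$$
*If $P$ has size $B$, then*
$$J(wP)=\gamma(r)\chi(r)P(r)+O\big((|P(r)|+BK^{-1/2})\Delta(r)\big).$$

*Proof.* Let $\phi(u)=u-r\log u$. By Euler's integral and Stirling's formula,
$$\int_0^\infty u^{-1/2}e^{i\phi(u)}\,du=e^{\pi i/4+\pi r/2}\,\Gamma(\tfrac12-ir)=\gamma(r)+O(1/K).$$
It follows that
$$\int_a^\infty u^{-1/2}e^{i\phi(u)}\,du=\gamma(r)\mathbf 1_{a<r}+O(\omega(r-a))\qquad(a\in I).$$
Indeed, $u^{-1/2}/\phi'(u)=u^{1/2}/(u-r)$ is monotonic on each side of $r$. So the first derivative test [13, Lemma 4.3] applies on $(a,\infty)$ if $a\ge r+\sqrt K$, and on $(0,a)$ if $a\le r-\sqrt K$. Any other $a$ may be moved to $r+\sqrt K$ at a cost $O(1)$.

Multiply by $g'(a)$ and integrate over $a$. For smooth $g$ supported in $I$ this gives
$$J(g)=\gamma(r)g(r)+O\Big(\int_I|g'(a)|\,\omega(r-a)\,da\Big).\tag{3.3}$$
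In particular $J(w)=\gamma(r)\chi(r)+O(\Delta(r))$, by (3.2).

Next, the function
$$Q(u)=u^{1/2}\,\frac{P(u)-P(r)}{u-r}=u^{1/2}\int_0^1P'(r+\tau(u-r))\,d\tau$$
has size $BK^{-1/2}$. One integration by parts gives
$$J(wP)-P(r)J(w)=\int wQ\,\phi'e^{i\phi}\,du=iJ(g),\qquad g=u^{1/2}(wQ)'.$$
Here $g\ll BK^{-1}+BK^{-1/2}\mathbf 1_E$ and $g'\ll BK^{-2}+BK^{-1}\mathbf 1_E$. By (3.2) and (3.3), $J(g)\ll BK^{-1/2}\Delta(r)$. ∎

## 4. Motohashi's formula for the additive divisor sum

For $W\in C_c^\infty(0,\infty)$ and $\operatorname{Re}z\ge0$ let
$$\Xi(z;W)=\int_0^\infty W(x)\int_{-1/2}^{1/2}(\tfrac14-y^2)^{z-1/2}(x+\tfrac12+y)^{-z-1/2}\,dy\,dx,\tag{4.1}$$
and define the even function
$$\Theta(r;W)=\frac14\sum_\pm\Big(1\pm\frac i{\sinh\pi r}\Big)\Xi(\pm ir;W).\tag{4.2}$$

**Lemma 3** (Motohashi [10, Theorem 3]; see also [1, Section 2]). *For every integer $f\ge1$,*
$$\begin{aligned}\sum_{m\ge1}d(m)d(m+f)W(m/f)={}&\int_0^\infty p_f(x)W(x)\,dx\\
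&+\frac{\sqrt f}4\sum_{k\ge6}(-1)^ka_k(f)\,\Xi(k-\tfrac12;W)\\
&+\frac{\sqrt f}\pi\int_{-\infty}^\infty\frac{\sigma_{2ir}(f)\,|\zeta(\frac12+ir)|^4}{f^{ir}\,|\zeta(1+2ir)|^2}\,\Theta(r;W)\,dr\\
&+\sqrt f\sum_{j\ge1}\alpha_jt_j(f)H_j^2(\tfrac12)\,\Theta(\kappa_j;W).\end{aligned}\tag{4.3}$$
*Here $\sigma_s(f)=\sum_{d\mid f}d^s$, and $p_f(x)$ is a quadratic polynomial in $\log x$ and $\log(1+x)$ whose coefficients depend only on $f$ and are $O(f^{1+\varepsilon})$. Further, $a_k(f)=\sum_j\alpha_{j,k}t_{j,k}(f)H_{j,k}^2(\frac12)$ is the corresponding sum, with Petersson weights, over the holomorphic Hecke cusp forms of weight $2k$.*

In [10] the inner integral in (4.1) appears as
$$\frac{\Gamma^2(\frac12+z)}{\Gamma(1+2z)}\,x^{-1/2-z}F(\tfrac12+z,\tfrac12+z;1+2z;-1/x),$$
which is the same function by Euler's integral for $F$. For real $W$, (4.2) is written there as a real part, and complex $W$ are covered by linearity.

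Of $a_k(f)$ we need only the crude bound
$$a_k(f)\ll d(f)k^C\tag{4.4}$$
with an absolute constant $C$. It holds because $|t_{j,k}(f)|\le d(f)$ by Deligne's theorem, while $H_{j,k}(\frac12)$ and $\sum_j\alpha_{j,k}$ grow at most polynomially in $k$, by convexity and Petersson's formula.

## 5. Proof of Theorem 2

For a smooth function $P$ on $I$ put
$$W_P(x)=Tx^{-3/2}w(u)P(u)e^{iu},\qquad u=\frac T{x+\frac12}.$$
Then $W_P\in C_c^\infty(0,\infty)$. The functions $V_f(u)=V(2\pi f/u)$ have size $1$, uniformly in $f$, and
$$D=\sum_{f\le3K}\frac1f\sum_{m\ge1}d(m)d(m+f)\,W_{V_f}(m/f).\tag{5.1}$$

**Lemma 4.** *Let $P$ have size $B$. Then*
$$\Theta(r;W_P)=\frac2{c_0}\Big(\frac{4eT}r\Big)^{ir}\chi(r)P(r)+O\big((|P(r)|+BK^{-1/2})\Delta(r)\big)\qquad(r\in I),\tag{5.2}$$
$$\Theta(r;W_P)\ll B(1+r^{-1})(K+r)^{-A}\qquad(r>0,\ r\notin I),\tag{5.3}$$
$$\Xi(k-\tfrac12;W_P)\ll BK(4/K)^{k-1/2}\qquad(\text{uniformly for }k\ge6).\tag{5.4}$$

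*Proof.* Taking $u$ as the variable in (4.1), we obtain
$$\Xi(z;W_P)=\int_K^{3K}\frac{w(u)P(u)e^{iu}}{(1-\frac u{2T})^{3/2}}\Big(\frac uT\Big)^z\int_{-1/2}^{1/2}(\tfrac14-y^2)^{z-1/2}\Big(1+\frac{yu}T\Big)^{-z-1/2}dy\,du.\tag{5.5}$$
Since $K/T\le1/K$, taking absolute values gives (5.4).

Now let $z=-ir$, where $r$ is any real number outside $I$, possibly negative, and let $Y=K+|r|$. For fixed $y$, the phase of the $u$-integral in (5.5) is
$$\Phi(u)=u-r\log u+r\log(1+yu/T),\qquad\Phi'(u)=1-\frac r{u(1+yu/T)}.$$
On $[K,3K]$ we have $|\Phi'|\gg Y/K$ and $\Phi^{(n)}\ll YK^{-n}$ for $n\ge2$. The $n$th derivative of the amplitude is $O(BK^{-n/2})$. Hence each integration by parts saves a factor $\sqrt K/Y\le Y^{-1/2}$. As $(\frac14-y^2)^{-1/2}$ is integrable,
$$\Xi(-ir;W_P)\ll B(K+|r|)^{-A}\qquad(r\in\mathbb R\setminus I).\tag{5.6}$$
This proves (5.3).

Finally let $z=-ir$ with $r\in I$. Expand $(1+yu/T)^{-z-1/2}$ by the binomial theorem. The odd powers of $y$ integrate to zero and the even powers give beta integrals. So the inner integral in (5.5) equals
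$$\sqrt\pi\,4^{-z}\,\frac{\Gamma(z+\frac12)}{\Gamma(z+1)}\sum_{n\ge0}\frac{(z+\frac12)_{2n}}{n!\,(z+1)_n}\Big(\frac u{4T}\Big)^{2n},\tag{5.7}$$
where $(a)_n=a(a+1)\cdots(a+n-1)$. For complex $|u|\le5K$, the ratio of consecutive terms has modulus at most $2(r+2)|u/(4T)|^2\ll K^3T^{-2}\le1/K$.

Let $G(u)$ be the series in (5.7) multiplied by $(1-\frac u{2T})^{-3/2}$. Then $G$ is holomorphic and equal to $1+O(1/K)$ in that disc. By Cauchy's inequalities, $P^*(u)=P(u)G(u)\sqrt{u/r}$ has size $B$, and $P^*(r)=P(r)(1+O(1/K))$. Stirling's formula for the gamma quotient in (5.7) gives
$$\Xi(-ir;W_P)=\sqrt\pi\,e^{\pi i/4}(4T)^{ir}\big(1+O(1/K)\big)J(wP^*).$$
By Lemma 2 and (3.2), this is
$$\sqrt2\,\pi i\,\Big(\frac{4eT}r\Big)^{ir}\chi(r)P(r)+O\big((|P(r)|+BK^{-1/2})\Delta(r)\big).$$
By (4.2) and (5.6), $\Theta(r;W_P)=\frac14\Xi(-ir;W_P)+O(BK^{-A})$. Since $\sqrt2\,\pi i/4=2/c_0$, we obtain (5.2). ∎

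We insert (4.3) in (5.1) and take its four terms in order.

*The first term.* In the variable $u$, the integral $\int p_fW_{V_f}\,dx$ has the form $\int g(u)e^{iu}du$, where $g$ is smooth, supported in $[K,3K]$, and $g^{(n)}\ll T^2K^{-n/2}$. Since $K\ge T^\delta$, repeated integration by parts shows that the total contribution is $O(1)$.

*The holomorphic forms.* By (4.4) and (5.4), these contribute
$$\ll K\sum_{f\le3K}d(f)f^{-1/2}\sum_{k\ge6}k^C(4/K)^{k-1/2}\ll1.$$

*The continuous spectrum.* By (5.2), $\Theta(r;W_{V_f})\ll1$ for $|r|\in I$, and (5.3) applies elsewhere. We have $|\sigma_{2ir}(f)|\le d(f)$ and $1/\zeta(1+2ir)\ll\min(|r|,\log(2+|r|))$. With the classical bound for the fourth moment [13, Chapter VII], the contribution is
$$\ll K^{1/2+\varepsilon}\Big(1+\int_0^{4K}|\zeta(\tfrac12+ir)|^4\,dr\Big)\ll K^{3/2+\varepsilon}.$$

*The discrete spectrum.* For $u\in I$ only terms with $f\le3K$ occur in (3.1). Since $W_P$ is linear in $P$, the contribution is exactly
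$$\sum_{j\ge1}\alpha_jH_j^2(\tfrac12)\,\Theta(\kappa_j;W_{P_j}).$$
Only even forms count here. By (1.4), $P_j$ has size $K^{1/2}\kappa_j^\varepsilon$. The terms with $\kappa_j\notin I$ therefore give $O(1)$, by (5.3) and (1.5). For $\kappa_j\in I$, (5.2) and Lemma 1 give
$$c_0\,\Theta(\kappa_j;W_{P_j})=\chi(\kappa_j)H_j(\tfrac12)\Big(\frac{4eT}{\kappa_j}\Big)^{i\kappa_j}+O\Big(K^\varepsilon\big(1+H_j(\tfrac12)\big)\Delta(\kappa_j)\Big).$$
The main term produces the spectral sum in Theorem 2. To sum the errors, divide $I$ into intervals of length at most $\sqrt K$ and apply (1.5) to each:
$$\sum_{\kappa_j\in I}\alpha_j\big(H_j^2(\tfrac12)+H_j^3(\tfrac12)\big)\Delta(\kappa_j)\ll K^{3/2+\varepsilon}\sum_{1\le n\le4\sqrt K}\frac1n\ll K^{3/2+2\varepsilon}.$$
This proves Theorem 2. ∎

## 6. Completion of the proof of Theorem 1

It remains to make the limits of summation sharp and to expand the phase. For $0\le t\le1$ and a function $0\le U\le1$ put
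$$F(t,U)=\operatorname{Re}\Bigg[c_0T\sum_{f\le3K}\ \sum_{\substack{m\ge1\\K+t\sqrt K\le u\le K'+t\sqrt K}}f^{1/2}m^{-3/2}d(m)d(m+f)\,U\Big(\frac{2\pi f}u\Big)e^{iu}\Bigg],\tag{6.1}$$
where again $u=2Tf/(2m+f)$, so that $2\pi f/u=\pi(2m+f)/T$. By (2.2) and Theorem 2,
$$S(K)=\int_0^1\eta(t)F(t,V)\,dt+O(K^{3/2+\varepsilon}).\tag{6.2}$$
In (6.1) the variable $m$ has the order of $Tf/K$. Hence each term, including the factor $T$, is
$$\ll T^{\varepsilon-1/2}K^{3/2}f^{-1}.\tag{6.3}$$

As a function of $t$, $F(t,V)$ is a real step function. At a jump, at most two values of $m$ enter or leave the sum for each $f$, so by (6.3) every jump is $O(K)$. The integral in (6.2) lies between the least and the greatest value of this function. It is therefore within $O(K)$ of one of its values, and for some $t\in[0,1]$ we have
$$S(K)=F(t,V)+O(K^{3/2+\varepsilon}).\tag{6.4}$$
Such a $t$ is found by comparing finitely many finite divisor sums with $\operatorname{Re}(c_0D)$. The condition on $m$ in (6.1) is the one in (2.1), with
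$$C_1=\frac K{K'+t\sqrt K}-\frac K{2T},\qquad C_2=\frac K{K+t\sqrt K}-\frac K{2T}.$$

The same argument makes $V$ sharp. Keep $t$ fixed and let $U_c$ be the characteristic function of $(0,c]$. Then
$$F(t,V)=\int_{1/2}^2\big(-V'(c)\big)F(t,U_c)\,dc,$$
and $-V'$ is non-negative with integral $1$. A jump of $F(t,U_c)$ in $c$ involves at most one $m$ for each $f$. So (6.4) also holds with $U_{C_3}$ in place of $V$, for some $C_3\in[\frac12,2]$.

Finally $u=Tf/m-\varphi_1$, and $\varphi_1\ll K^2/T\le T^{-2\delta}$ by (1.2). Taylor's formula gives
$$c_0e^{iu}=e^{iTf/m}\Big\{c_0+\sum_{\ell=1}^Lc_\ell\varphi_\ell\Big\}+O\big(T^{-2\delta(L+1)}\big).$$
For each $f$ there are $O(Tf/K)$ values of $m$. By (6.3) and the choice of $L$, the remainder contributes
$$\ll T^{1/2+\varepsilon-2\delta(L+1)}K^{3/2}\ll K^{3/2}$$
to (6.1). Thus (6.4) becomes (2.1), and Theorem 1 is proved. ∎
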